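\documentclass[12pt]{article}
\usepackage{cite,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\nn}{\nonumber}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large \bf Classification of Supersymmetric Vacua in\\[2mm] Super Yang-Mills Theory with Inhomogeneous Masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{12mm}

\begin{abstract}
We classify bounded solutions of the vacuum equations of the ${\cal N}=\frac12$ inhomogeneously mass-deformed SU($N$) super Yang-Mills theory. For three arbitrary mass functions with positive averages, we show that the anti-Hermitian solutions are gradient lines of a single function which does not depend on the position. For periodic masses this gives exactly one periodic anti-Hermitian vacuum for each partition of $N$. We then prove that the equations themselves force anti-Hermiticity on an open set of mass functions. This set contains all triples in which two functions coincide, all constant triples, and an explicit class of slowly varying triples. On this set, the space of solutions is independent of the masses and is described by Slodowy slices in nilpotent orbits. In particular, two vacua are joined by a solution if and only if their partitions are in dominance order. For constant masses, we obtain the classification of the classical BPS domain walls of the ${\cal N}=1^*$ theory with three unequal masses.
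\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Position-dependent couplings in the ${\cal N}=4$ super Yang-Mills (SYM) theory have been studied since the discovery of the Janus solution of type IIB supergravity~\cite{Bak}. A gauge coupling which varies along one direction is compatible with part of the supersymmetry once suitable interface terms are included~\cite{DEG}. The classical vacua of such theories, and of the related theories with boundaries, are governed by differential equations of Nahm type rather than by algebraic equations~\cite{KKL,GW}.

Mass parameters can also depend on a spatial coordinate $x$. For the ABJM theory this was shown in \cite{KK}, and periodic vacua were constructed in \cite{KKKK}. The inhomogeneously mass-deformed SYM (ImSYM) models, which extend the ${\cal N}=1^*$ and ${\cal N}=2^*$ theories, were obtained by Arav et al.~\cite{Arav} and by Kim, Kwon, and Tolla~\cite{KKT}. Dual gravity solutions were constructed in \cite{Arav}. See \cite{Gautason} for recent analytic solutions.

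The vacuum equations of the ${\cal N}=\frac12$ ImSYM model, which has three mass functions $\mu_i(x)$, were derived in \cite{KKT}. For periodic masses, they were studied there under the assumptions that the three functions are equal and that the complex scalars are anti-Hermitian. The existence of periodic vacua for unequal masses was left as an expectation. For asymptotically constant masses, a boundary condition relating the two asymptotic vacua was obtained, and the existence of interpolating solutions was left open.

More is known when the masses are constant and equal. Bachas, Hoppe, and Pioline~\cite{BHP} classified the anti-Hermitian BPS domain walls in that case by using a theorem of Kronheimer~\cite{Kron}. They noted that a wall need not be anti-Hermitian a priori, and discussed this point with Morse theory. Kronheimer's method rests on a Lax form of the equations, and that Lax form is lost when the three masses differ.

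In this paper, we solve the two problems left open in \cite{KKT} for a wide class of masses, and extend the classification of \cite{BHP} to unequal and inhomogeneous masses. We first show that three arbitrary mass functions with positive averages can be absorbed, by a unique rescaling, into an $x$-dependent metric on the space of anti-Hermitian fields. This determines the periodic vacua in that sector. We then derive a differential inequality for the Hermitian parts of the scalars. It holds when two mass functions coincide, however rapidly the masses vary, and for three slowly varying masses of arbitrary ratios. It is also stable under small perturbations of either case. The inequality excludes all solutions which are not anti-Hermitian, and it allows us to transport every solution to the theory with constant equal masses. The outcome is a complete list of the bounded solutions, without any ansatz.

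Some ingredients are borrowed. For equal masses, our rescaling reduces to a change of variables of the kind used in \cite{KKKK,KKT}. The inequality is modelled on the vanishing theorem of Vafa and Witten~\cite{VW}, whose argument, applied on ${\mathbb R}\times S^3$, covers constant equal masses. The use of a vanishing theorem to remove obstructions to deformations is familiar from instanton theory~\cite{AHS}. The new steps are the rescaling for unequal masses, the weighted inequalities for unequal or inhomogeneous masses, and the resulting classification.

The paper is organized in the following way. In section 2, we recall the model, state the results, and derive the gradient flow and the inequality. In section 3, we determine the space of solutions and apply the result to asymptotically constant and to periodic mass functions. Section 4 contains our conclusions. The rescaling functions are constructed in the Appendix.

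\section{Vacuum Equations of the ${\cal N}=\frac12$ ImSYM Model}

In this section, we bring the vacuum equations to a form in which the masses appear only as positive weights. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, repeated indices are not summed, and a prime denotes $d/dx$. The letter $c$ stands for positive constants whose values may change from line to line.

\subsection{Review of the model and statement of the results}

The scalars of the model are three traceless complex $N\times N$ matrices $\Phi_i$. With $|Z|^2={\rm tr}\,ZZ^\dagger$, the energy per unit area of a static configuration $\Phi_i(x)$ is~\cite{KKT}
\begin{align}\label{energy}
{\cal E}&=\frac1{g^2}\int dx\Big[\sum_i\big|\Phi_i^{\dagger\prime}+[\Phi_j,\Phi_k]-\mu_i\Phi_i\big|^2+\frac14\Big|\sum_i[\Phi_i,\Phi_i^\dagger]\Big|^2\Big]+\int dx\,{\cal K}',\nn\\
{\cal K}&=\frac1{g^2}{\rm Re\,tr}\Big(\sum_i\mu_i\Phi_i^2-2\Phi_1[\Phi_2,\Phi_3]\Big).
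\end{align}
The Killing spinor equations reduce to the vacuum equations
\begin{align}\label{vac}
\Phi_i^{\dagger\prime}+[\Phi_j,\Phi_k]-\mu_i\Phi_i=0,\qquad \sum_i[\Phi_i,\Phi_i^\dagger]=0 .
\end{align}
We consider all solutions which are bounded on the whole line, and identify those related by a constant SU($N$) transformation. The additional condition ${\cal E}=0$ of \cite{KKT} will be imposed in subsection \ref{asym}.

For constant positive masses, the homogeneous vacua are $\Phi_i=-i\sqrt{\mu_j\mu_k}\,T_i$, where the Hermitian matrices $T_i$ satisfy $[T_j,T_k]=iT_i$~\cite{VW,PS}. Such a representation $\rho$ of $su(2)$ is labelled by a partition of $N$, or by the numbers $N_n$ of its $n$-dimensional irreducible blocks. We define
\begin{align}
{\cal C}(\rho)=4\sum_i{\rm tr}\,T_i^2=\sum_n n(n^2-1)N_n .
\end{align}

We always assume that the $\mu_i$'s are real, bounded and continuous, and that they have positive averages in the sense that
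\begin{align}\label{avg}
\int_x^y\mu_i\,dx'\ \ge\ m\,(y-x)-c_0\qquad{\rm for~all}~y\ge x,
\end{align}
with constants $m>0$ and $c_0\ge0$. This includes periodic functions with positive means and functions with positive limits at both ends. The masses may change sign locally.\footnote{The substitution $(\Phi_j,\Phi_k)\to(i\Phi_j,-i\Phi_k)$ reverses the signs of $\mu_j$ and $\mu_k$, while $\Phi_i(x)\to-\Phi_i(-x)$ replaces every $\mu_i(x)$ by $-\mu_i(-x)$. Any other choice of signs for the three averages is therefore equivalent to \eqref{avg}.} We call the masses {\it admissible} in the following cases:
\begin{itemize}
\item[(i)] Two of the three functions coincide.
\item[(ii)] The $\mu_i$'s are continuously differentiable, are bounded below by a positive constant, and satisfy at every point
\begin{align}\label{slow}
\max_i\frac{|\mu_i'|}{\mu_i}\ \le\ \frac25\,\frac{\mu_1\mu_2\mu_3}{\mu_1^2+\mu_2^2+\mu_3^2}.
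\end{align}
\item[(iii)] The $\mu_i$'s differ from a triple of type (i) or (ii) by less than $\varepsilon$ in the supremum norm. The number $\varepsilon>0$ is fixed in subsection \ref{vanish}. It depends on that triple but not on $N$.
\end{itemize}

We shall prove the following three statements.
\begin{itemize}
\item[{\bf (A)}] For any masses obeying \eqref{avg}, the equations
\begin{align}\label{profile}
f_i'=f_jf_k-\mu_if_i
\end{align}
have exactly one positive solution with all $\log f_i$ bounded. For every bounded anti-Hermitian solution of \eqref{vac}, the matrices $i\Phi_i/f_i$ converge to representations $\rho_L$ and $\rho_R$ as $x\to-\infty$ and $x\to\infty$. One has ${\cal C}(\rho_L)\ge{\cal C}(\rho_R)$, with equality exactly for the solutions
\begin{align}\label{basic}
\Phi_i(x)=-if_i(x)\,T_i .
\end{align}
\item[{\bf (B)}] For admissible masses, every bounded solution of \eqref{vac} is anti-Hermitian.
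\item[{\bf (C)}] For admissible masses, the solutions with given $\rho_L$ and $\rho_R$ are in one-to-one correspondence with the points of the mass-independent space \eqref{moduli}. They exist if and only if $\rho_L$ dominates $\rho_R$, that is,
\begin{align}\label{dom}
\sum_n\min(n,p)\,N_n^{(L)}\ \le\ \sum_n\min(n,p)\,N_n^{(R)}\qquad{\rm for~all}~p\ge1 .
\end{align}
\end{itemize}

\subsection{Gradient flow for three arbitrary mass functions}\label{grad}

In this subsection, we prove (A). The existence and uniqueness of the profile functions $f_i$ are established in the Appendix. We also show there that they are bounded above and below by positive constants depending only on $m$, $c_0$, and $\bar\mu=\max_i\sup|\mu_i|$.

We write $\Phi_i=X_i+iY_i$ with anti-Hermitian $X_i$ and $Y_i$, and use the inner product $\la X,Y\ra=-{\rm tr}XY$, for which $\la X,[Y,Z]\ra$ is totally antisymmetric. For a triple we set $|X|^2=\sum_i|X_i|^2$. When $Y_i=0$, the vacuum equations read $X_i'=[X_j,X_k]-\mu_iX_i$. Substituting $X_i=f_ia_i$ and using \eqref{profile}, we obtain
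\begin{align}\label{flow}
a_i'=w_i(x)\,G_i(a),\qquad G_i(a)=[a_j,a_k]-a_i,\qquad w_i=\frac{f_jf_k}{f_i}.
\end{align}
The weights obey $0<w_-\le w_i\le w_+$ for some constants $w_\pm$. Moreover, $-G$ is the gradient of a function with no explicit $x$-dependence,
\begin{align}\label{W}
W(a)=\frac12|a|^2-\la a_1,[a_2,a_3]\ra,\qquad W'=-\sum_iw_i|G_i|^2 .
\end{align}
The critical points are $a_i=-iT_i$, where $W=|a|^2/6={\cal C}(\rho)/24$.

On a bounded solution, $W$ has a limit $W_*$ at each end and $\int|G|^2dx$ is finite. Since $G(a(x))$ has a bounded derivative, it tends to zero, so all limit points of $a(x)$ are critical. As $W$ is a polynomial, the {\L}ojasiewicz inequality~\cite{Loj} gives $|W-W_*|^\theta\le c|G|$ near this compact set of limit points, with $0<\theta<1$. For a non-constant solution it follows that $|a'|\le c\,\big|(|W-W_*|^{1-\theta})'\big|$ at large $|x|$. Thus the path has finite length and converges at both ends. By \eqref{W}, ${\cal C}(\rho_L)\ge{\cal C}(\rho_R)$, and equality holds only for constant $a_i$. This proves (A).

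We will also need bounds which are uniform over all bounded solutions. Let $W_0=N(N^2-1)/24$ be the largest critical value, so that $0\le W\le W_0$ along any such solution. The identity $\sum_i\la a_i,G_i\ra=\frac12|a|^2-3W$ shows that $|a|\le4|G|$ wherever $|a|^2\ge12W_0$. In that region $|(|a|^2)'|\le8w_+|G|^2$. Since $|a|^2\le6W_0$ at the two ends, we obtain
\begin{align}\label{apriori}
\int|G|^2dx\le\frac{W_0}{w_-},\qquad |a|^2\le\Big(12+\frac{8w_+}{w_-}\Big)W_0 .
\end{align}

\subsection{Vanishing of the Hermitian parts}\label{vanish}

In this subsection, we prove (B), in a form which can be used again for (C). We introduce
\begin{align}
M_{ab}&=[X_a,Y_b]\quad(a,b=1,2,3),& V_i&=M_{jk}-M_{kj},\qquad Q_i=|Y_i|^2,\nn\\
t_i&=\la X_i,[Y_j,Y_k]\ra=\la Y_k,M_{ij}\ra=-\la Y_j,M_{ik}\ra,& u_i&=\la Y_i,V_i\ra=t_j+t_k,
\end{align}
and consider the system
\begin{align}\label{XY}
X_i'=[X_j,X_k]-\eta[Y_j,Y_k]-\mu_iX_i,\qquad Y_i'=\mu_iY_i-V_i+R_i,\qquad\sum_iM_{ii}=R_0 .
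\end{align}
For $\eta=1$ and $R=(R_0,R_1,R_2,R_3)=0$, this is equivalent to \eqref{vac}. For $\eta=0$, it describes an anti-Hermitian solution $X$ together with an arbitrary $Y$, and the last two equations define $R$.

We claim that for admissible masses there is a linear combination $L$ of the $t_i$'s and $Q_i$'s, with bounded coefficients determined by the masses, such that for both values of $\eta$
\begin{align}\label{key}
L'\ \le\ -\delta\Big(|Y|^2+\sum_i|t_i|\Big)+c\,(1+|X|)\,|Y|\,|R| ,\qquad\delta>0 .
\end{align}
We present the calculation for $R=0$. The $R_i$'s enter only through $Q_i'$ and $t_i'$, and $R_0$ enters only through terms $\la R_0,M_{ii}\ra$. All these contributions are bounded by the last term of \eqref{key}.

The Jacobi identity gives $\la[X_j,X_k],[Y_j,Y_k]\ra=\la M_{jj},M_{kk}\ra-s_i$, where $s_i=\la M_{jk},M_{kj}\ra$. Inserting \eqref{XY} into $t_i'=\la X_i',[Y_j,Y_k]\ra+\la Y_k',M_{ij}\ra-\la Y_j',M_{ik}\ra$, we find
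\begin{align}
Q_i'&=2\mu_iQ_i-2u_i,\label{Qp}\\
t_i'&=(\mu_j+\mu_k-\mu_i)t_i+\la M_{jj},M_{kk}\ra-s_i+s_j+s_k-|M_{ij}|^2-|M_{ik}|^2-\eta\big|[Y_j,Y_k]\big|^2 .\label{tp}
\end{align}
Adding two of the equations \eqref{tp} and using $\la M_{ii},M_{jj}+M_{kk}\ra=-|M_{ii}|^2$, we obtain
\begin{align}\label{up}
u_i'\le\mu_iu_i-(\mu_j-\mu_k)(t_j-t_k)-|V_i|^2-|M_{ji}|^2-|M_{ki}|^2 .
\end{align}
We also need the functions
\begin{align}\label{r}
r_i(x)=\int_x^\infty e^{-\int_x^y\mu_i\,dx'}dy,\qquad r_i'=\mu_ir_i-1,\qquad\frac1{\bar\mu}\le r_i\le\frac{e^{c_0}}m .
\end{align}

\noindent
$\bullet$ \underline{$\mu_2=\mu_3$ case:}
By the uniqueness of the profile, $f_2=f_3\equiv f$. We write $r=r_1$ and $Q=Q_2+Q_3$. The mass difference drops out of \eqref{up} for $i=1$, and \eqref{Qp} and \eqref{r} give
\begin{align}\label{L1}
L_1=\frac{u_1}r-\frac{Q_1}{2r^2},\qquad L_1'\le-\frac{Z_0+Z_1}r,
\end{align}
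where $Z_0=|V_1-Y_1/r|^2$ and $Z_1=|M_{21}|^2+|M_{31}|^2$.

To control $Y_2$ and $Y_3$, we set $P_2=M_{31}-2M_{13}$, $P_3=2M_{12}-M_{21}$, and
\begin{align}
v=4t_1+t_2+t_3=\la Y_2,P_2\ra+\la Y_3,P_3\ra .
\end{align}
By \eqref{tp} and $\sum_iM_{ii}=0$, the terms of $v'$ which are quadratic in $M$ add up to
\begin{align}
-|M_{22}-M_{33}|^2-|M_{23}+M_{32}|^2-|P_2|^2-|P_3|^2 .
\end{align}
With $Z_2=|P_2-2f_1Y_2|^2+|P_3-2f_1Y_3|^2$, we therefore have
\begin{align}
v'&\le(2\mu_2-\mu_1-4f_1)v+2(\mu_1-\mu_2)u_1+4f_1^2Q-Z_2,\nn\\
Q'&=2\mu_2Q-v-u_1 .
\end{align}
The profile equations give $(f^2)'=2(f_1-\mu_2)f^2$ and $(rf_1)'=rf^2-f_1$. As a result, all terms proportional to $v$ cancel in the derivative of
\begin{align}
L_2=f^2\big(rv-(1+2rf_1)Q\big),
\end{align}
and we are left with
\begin{align}\label{L2}
L_2'\le-2rf^4Q-rf^2Z_2+f^2\big(1+2rf_1+2r(\mu_1-\mu_2)\big)u_1 .
\end{align}
The definitions and the Cauchy-Schwarz inequality imply
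\begin{align}\label{CS}
|u_1|\le|t_2|+|t_3|\le\sqrt{QZ_1},\qquad Q_1\le2r|u_1|+r^2Z_0,\qquad|v|\le2f_1Q+\sqrt{QZ_2}.
\end{align}
We take $L=\Lambda L_1+L_2$ with a large constant $\Lambda$. The first inequality in \eqref{CS} absorbs the last term of \eqref{L2}, so that $L'\le-c(Q+Z_0+Z_1+Z_2)$. By \eqref{CS} and $4t_1=v-u_1$, this sum also controls $Q_1$ and all the $|t_i|$'s. Hence \eqref{key} holds.
\\

\noindent
$\bullet$ \underline{Slowly varying case:}
We choose
\begin{align}
L=\sum_i\mu_i\Big(u_i-\frac12(\mu_i+\sigma_i)Q_i\Big),\qquad\sigma_i=\frac{\mu_j^2+\mu_k^2}{\mu_j+\mu_k}.
\end{align}
When \eqref{up} is inserted in $L'$, each $|M_{ab}|^2$ with $a\ne b$ has the coefficient $-\mu_b$. Collecting $M_{jk}$ and $M_{kj}$ in the $i$-th summand, we have
\begin{align}
L'\le\sum_i\Big[&(\mu_i'+2\mu_i^2)u_i+\frac{2\mu_i(\mu_k^2t_j+\mu_j^2t_k)}{\mu_j+\mu_k}-\mu_i|V_i|^2-\mu_k|M_{jk}|^2-\mu_j|M_{kj}|^2\nn\\
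&-\Big(\mu_i^3+\mu_i^2\sigma_i+\mu_i\mu_i'+\frac12(\mu_i\sigma_i)'\Big)Q_i\Big].
\end{align}
Using $t_j=\la Y_i,M_{jk}\ra$ and $t_k=-\la Y_i,M_{kj}\ra$, we complete the squares,
\begin{align}\label{sq}
L'\le-\sum_i\Big[&\Delta_iQ_i+\mu_i\Big|V_i-\Big(\mu_i+\frac{\mu_i'}{2\mu_i}\Big)Y_i\Big|^2\nn\\
&+\mu_k\Big|M_{jk}-\frac{\mu_i\mu_k}{\mu_j+\mu_k}Y_i\Big|^2+\mu_j\Big|M_{kj}+\frac{\mu_i\mu_j}{\mu_j+\mu_k}Y_i\Big|^2\Big],
\end{align}
where, with $\Pi=\mu_1\mu_2\mu_3$,
\begin{align}\label{Delta}
\Delta_i=\frac{\mu_i\Pi}{\mu_j+\mu_k}+\frac12(\mu_i\sigma_i)'-\frac{\mu_i'^2}{4\mu_i}.
\end{align}
For constant masses $\Delta_i$ is positive whatever their ratios are. In general, let $\ell$ be the left-hand side of \eqref{slow} and $S=\sum_i\mu_i^2$. We have $|\sigma_i'|\le3\ell\sigma_i$, so the second term of \eqref{Delta} is at most $2\ell\mu_i\sigma_i$ in magnitude, which is at most $\frac45$ of the first term. Since $\Pi(\mu_j+\mu_k)\le S^2/2$, the third term is at most $\frac1{50}$ of the first in magnitude. Thus $\Delta_i$ is bounded below by a positive constant. The right-hand side of \eqref{sq} then controls $|Y|^2$ and all $|M_{ab}|^2$ with $a\ne b$, and therefore all the $|t_i|$'s. Again \eqref{key} holds.
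\\

\noindent
$\bullet$ \underline{Perturbed case:}
We keep the function $L$ of the unperturbed masses. By \eqref{Qp} and \eqref{tp}, a change of the masses by at most $\varepsilon$ changes $L'$ by at most $c\,\varepsilon(|Y|^2+\sum_i|t_i|)$. Neither this constant nor $\delta$ depends on $N$. We fix $\varepsilon<m$ with $c\,\varepsilon\le\delta/2$. Then \eqref{avg} and \eqref{key} persist with smaller $m$ and $\delta$.
\\

Now consider a bounded solution of \eqref{vac}. The function $L$ is bounded and satisfies $L'\le-\delta|Y|^2$, so $\int|Y|^2dx$ is finite. Since $|L|\le c|Y|^2$, it is a monotonic function which is integrable over the whole line. Therefore $L\equiv0$, and then $Y\equiv0$. This proves (B).

\section{Classification of the Vacuum Solutions}

In this section, we prove (C) and work out its consequences for the two types of mass functions considered in \cite{KKT}.

\subsection{Moduli space for admissible mass functions}

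For constant equal masses, a rescaling of $x$ turns \eqref{flow} into $a_i'=G_i(a)$. Let ${\cal O}(\rho)$ be the SL($N,{\mathbb C}$) orbit of the nilpotent matrix $T_1-iT_2$, and let
\begin{align}
{\cal S}(\rho)=\big\{T_1-iT_2+Z\ :\ Z\in sl(N,{\mathbb C}),\ [Z,T_1+iT_2]=0\big\}
\end{align}
be the Slodowy slice. Kronheimer's theorem~\cite{Kron} naturally identifies ${\cal O}(\rho_L)\cap{\cal S}(\rho_R)$ with the solutions of $a_i'=G_i(a)$ which tend to a fixed representative of $\rho_R$ as $x\to\infty$ and to any representative of $\rho_L$ as $x\to-\infty$. This intersection is non-empty exactly when ${\cal O}(\rho_R)$ lies in the closure of ${\cal O}(\rho_L)$, which is the condition \eqref{dom}. See also subsection 4.2 of \cite{BHP}. The gauge inequivalent solutions thus form the space
\begin{align}\label{moduli}
{\cal M}(\rho_L,\rho_R)=\big({\cal O}(\rho_L)\cap{\cal S}(\rho_R)\big)\big/{\cal Z}(\rho_R),
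\end{align}
where ${\cal Z}(\rho_R)$ is the centralizer of $\rho_R$ in SU($N$). In view of (B), it remains to construct a bijection between the bounded solutions of \eqref{flow} for the given masses and those for constant equal masses, preserving $\rho_L$ and $\rho_R$.

We first join the given masses to constant equal ones by a piecewise linear path of admissible masses. In case (i), we take the segment to $(m,m,m)$. In case (ii), we add to all three masses a common constant which grows from $0$ to a large value $K$. This does not increase the left-hand side of \eqref{slow}. It increases the right-hand side, because
\begin{align}
\sum_i\frac1{\mu_i}\ \ge\ \frac9{\sum_i\mu_i}\ >\ \frac{2\sum_i\mu_i}{S}.
\end{align}
We then take the segment from $K+\mu_i$ to $(K,K,K)$, on which the two sides of \eqref{slow} are of order $1/K$ and $K$. In case (iii), we begin with the segment to the unperturbed masses. We parametrize the path by $\lambda\in[0,1]$. The constants in \eqref{avg}, \eqref{apriori}, and \eqref{key} are uniform in $\lambda$. By the Appendix, $\partial_\lambda w_i$ is uniformly bounded, and is continuous in $\lambda$ in the supremum norm on each segment.

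Let $a^0$ be a bounded solution at $\lambda=0$. We restore the $x$-component $A$ of the gauge field, set $D=d/dx+[A,\,\cdot\,]$, and consider
\begin{align}
{\cal A}=\big\{(A,a):\ A\in L^2,\ a-a^0\in H^1\big\},\qquad{\cal F}_\lambda(A,a)_i=Da_i-w_iG_i(a).
\end{align}
Here $H^1$ consists of the functions which are square integrable together with their first derivative. Such functions are bounded and vanish at infinity. Since $G(a^0)$ and $a^{0\prime}$ are in $L^2$ by \eqref{apriori}, ${\cal F}_\lambda$ is a smooth map from ${\cal A}$ to $L^2$. In the gauge $A=0$, any zero of ${\cal F}_\lambda$ becomes a bounded solution of \eqref{flow} with the same $\rho_L$ and $\rho_R$ as $a^0$. We measure a variation $(\alpha,b)$ of $(A,a)$ by the gauge invariant norm
\begin{align}\label{norm}
\|(\alpha,b)\|_A^2=\|\alpha\|^2+\|b\|^2+\|Db\|^2,
\end{align}
where $\|\cdot\|$ is the $L^2$ norm.

Next we show that, at every zero, the linearization ${\cal D}$ of ${\cal F}_\lambda$ is onto and has a right inverse bounded independently of $\lambda$ and of the zero. We may work in the gauge $A=0$. In terms of $X_i=f_ia_i$ and $\beta_i=f_ib_i$,
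\begin{align}\label{lin}
f_i\,{\cal D}(\alpha,b)_i=\beta_i'+\mu_i\beta_i-[X_j,\beta_k]-[\beta_j,X_k]+[\alpha,X_i].
\end{align}
The right-hand side is a closed operator on $(\alpha,\beta)\in L^2$. Its adjoint has the domain $H^1$ and maps $Y$ to $(R_0,-R_i)$, with $R$ defined by \eqref{XY}. We integrate \eqref{key} with $\eta=0$ over the line. The boundary terms vanish for $Y\in H^1$, and $|X|$ is uniformly bounded by \eqref{apriori}. This gives
\begin{align}
\|Y\|\le c\,\|R\| .
\end{align}
By the Hahn-Banach theorem, every $h\in L^2$ then has a preimage under \eqref{lin} with $\|\alpha\|+\|\beta\|\le c\|h\|$. Equation \eqref{lin} bounds $\|\beta'\|$ as well, which proves the assertion.

Let ${\cal R}={\cal D}^\dagger({\cal D}{\cal D}^\dagger)^{-1}$ be the right inverse of least norm, where the adjoint is now taken with respect to \eqref{norm}. It is defined and smooth on the open subset of ${\cal A}$ where ${\cal D}$ is onto. We transport the solution by
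\begin{align}\label{transport}
\frac{d}{d\lambda}(A,a)={\cal R}h,\qquad h_i=(\partial_\lambda w_i)\,G_i(a),\qquad (A,a)\big|_{\lambda=0}=(0,a^0).
\end{align}
This is an ordinary differential equation in the affine Hilbert space ${\cal A}$. It has a unique local solution, along which ${\cal F}_\lambda=0$. By \eqref{apriori} and the bound on ${\cal R}$, its speed in the norm \eqref{norm} is uniformly bounded. In particular, $\|A\|$ stays bounded. Since $\sup|b|^2\le\|b\|^2+\|Db\|^2$ and $\|b'\|\le\|Db\|+c\|A\|\sup|b|$, the speed is also bounded in the fixed norm of ${\cal A}$. Hence the solution has a limit at the end of any interval of existence. The limit is again a zero, where ${\cal D}$ is onto, so the solution continues up to $\lambda=1$.

Finally, a gauge transformation $U(x)$ with $U'\in L^2$ maps ${\cal A}$ onto the corresponding space based at $Ua^0U^{-1}$, and it preserves \eqref{norm} and the equation \eqref{transport}. Constant transformations are of this type, and so is the one which removes $A$ at $\lambda=1$. Therefore the transport is well defined on gauge equivalence classes, and the transport along the reversed path is its inverse. This proves (C).

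All positive constant masses satisfy \eqref{slow}. For them the critical values of the superpotential are real, so that every classical BPS domain wall solves \eqref{vac} up to the reflection of $x$~\cite{BHP}. Thus (B) and (C) classify the walls of the ${\cal N}=1^*$ theory for arbitrary mass ratios.

\subsection{Interpolating solutions for asymptotically constant mass functions}\label{asym}

Let $\mu_i$ tend to positive constants $\mu_{Li}$ and $\mu_{Ri}$ at the two ends, and let $\Pi_L$ and $\Pi_R$ be their products. Then $f_i$ tends to the corresponding value of $\sqrt{\mu_j\mu_k}$, as shown in the Appendix. By (A), every bounded anti-Hermitian solution approaches vacua of the two asymptotic ${\cal N}=1^*$ theories, and \eqref{energy} gives
\begin{align}\label{tension}
{\cal E}=\frac1{12g^2}\Big(\Pi_L\,{\cal C}(\rho_L)-\Pi_R\,{\cal C}(\rho_R)\Big).
\end{align}
The boundary condition of \cite{KKT} is the vanishing of this expression. For admissible masses we can now decide when it is realized. {\it A solution of zero energy joining $\rho_L$ to $\rho_R$ exists if and only if $\Pi_L{\cal C}(\rho_L)=\Pi_R{\cal C}(\rho_R)$ and \eqref{dom} holds, and these solutions are parametrized by \eqref{moduli}.}

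It follows that for $\Pi_L>\Pi_R$ the only solution of zero energy is $\Phi_i=0$. For $\Pi_L=\Pi_R$, the solutions of zero energy are exactly \eqref{basic}. For $\Pi_L<\Pi_R$, every non-zero solution of zero energy changes the partition, while the non-zero solutions \eqref{basic} have negative energy. The boundary condition is not sufficient even when ${\cal C}(\rho_L)>{\cal C}(\rho_R)$. For $N=6$, the partitions $\rho_L=(4,1,1)$ and $\rho_R=(3,3)$ have ${\cal C}=60$ and $48$, and satisfy it when $\Pi_R=\frac54\Pi_L$. They violate \eqref{dom} at $p=1$, so no solution joins them.

Some interpolating solutions exist for all masses obeying \eqref{avg}, admissible or not. Adapting an ansatz of \cite{BHP}, we take two representations $T_i\ne0$ and $\tilde T_i$ and set
\begin{align}\label{tensor}
\Phi_i=-if_i\big(h_i\,T_i\otimes1+1\otimes\tilde T_i\big),\qquad h_i'=w_i(h_jh_k-h_i).
\end{align}
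The cube $0\le h_i\le1$ is invariant for increasing $x$. We start at $x=-n$ from a point on its diagonal, chosen by continuity so that $h_1(0)=\frac12$. A subsequence converges as $n\to\infty$ to a solution which stays in the cube for all $x$. The only fixed points in the cube are $(1,1,1)$ and $(0,0,0)$. By (A), this solution joins the tensor product representation on the left to copies of $\tilde T_i$ on the right.

For three equal masses, \eqref{tensor} is explicit. Here $w_i=f_i=f$, and $h_i=1/(1+\kappa\,e^{\int_0^xfdx'})$ with a modulus $\kappa>0$. An elementary example, with $m_0>|m_1|$ and $q>0$, is
\begin{align}
f=m_0+m_1\tanh qx,\qquad\mu=f-\frac{f'}f,\qquad h_i=\frac1{1+\kappa\,e^{m_0x}(\cosh qx)^{m_1/q}} .
\end{align}
If both representations have spin $\frac12$, this SU(4) solution joins $(3,1)$ to $(2,2)$. Its energy vanishes when $(m_0+m_1)^3=2(m_0-m_1)^3$.

\subsection{Periodic vacua for unequal mass functions}

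Let the $\mu_i$'s have a common period and positive means. By uniqueness, the $f_i$'s have the same period. On a periodic anti-Hermitian solution, $W$ is both periodic and monotonic, so $a_i$ is constant. Therefore, {\it the periodic anti-Hermitian vacua are exactly \eqref{basic}, one for each partition of $N$.} This holds for three unrelated mass functions of any amplitude, and it establishes the existence expected in \cite{KKT}. For admissible masses there are no other periodic solutions. Every other bounded solution is then a wall between two periodic vacua, and these walls are classified by (C). We give two examples.
\\

\noindent
$\bullet$ \underline{$\mu_1=\mu_2=\mu_3$ case:}
Equation \eqref{profile} becomes $f'=f^2-\mu f$, and its solution is $f=1/r$ with $r$ given in \eqref{r}.\footnote{The profile displayed in subsection 3.3 of the arXiv version of \cite{KKT} contains an integral over $(-\infty,x)$ and obeys $f'=m_0^2-\mu f$ instead, where $m_0$ is the mean of $\mu$. The difference comes from the sign of the exponent in eq.~(3.48) there, which should be reversed. Our expression has the same form as the ABJM result, eq.~(4.75) of \cite{KKKK}.} For $\mu=m_0+m_1\sin qx$, we obtain
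\begin{align}
\Phi_i=-i\,e^{\frac{m_1}q\cos qx}\Big(\sum_{n=-\infty}^\infty\frac{I_n(m_1/q)\,e^{inqx}}{m_0-inq}\Big)^{-1}T_i,
\end{align}
where the $I_n$'s are modified Bessel functions.
\\

\noindent
$\bullet$ \underline{Unequal mass case:}
Any three positive, continuously differentiable functions $f_i$ with a common period define masses $\mu_i=(f_jf_k-f_i')/f_i$ with positive means. By (A), every periodic triple with positive means arises exactly once in this way. For instance, with $(\theta_1,\theta_2,\theta_3)=(qx,\,qx+\frac{2\pi}3,\,qx+\frac{4\pi}3)$, $m_0>0$, and any real $z$,
\begin{align}
\mu_i=m_0\,e^{-2z\cos\theta_i}+zq\sin\theta_i,\qquad\Phi_i=-im_0\,e^{z\cos\theta_i}\,T_i .
\end{align}

\section{Conclusion}

In this paper, we studied the bounded solutions of the vacuum equations of the ${\cal N}=\frac12$ ImSYM model. For three arbitrary mass functions with positive averages, the anti-Hermitian equations are a gradient flow of a fixed function, and their periodic solutions are labelled by the partitions of $N$. For admissible masses, we proved that all bounded solutions are anti-Hermitian and that they are parametrized by the spaces \eqref{moduli}. The masses determine the shape and the energy of a solution, while its existence is decided by the dominance order alone. This includes the domain walls of the ${\cal N}=1^*$ theory with unequal constant masses.

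We have not proved (B) and (C) for three distinct mass functions whose variations are both large and rapid. The proofs need only the inequality \eqref{key} along a path of masses, and we do not know whether the statements themselves fail outside the admissible set. Masses with vanishing averages, which include the ${\cal N}=1$ ImSYM model, and masses with opposite signs at the two ends lie outside \eqref{avg} and require a separate analysis. Our results are classical. It would be of interest to see how the condition \eqref{dom} arises for the polarized five-branes of the dual type IIB description~\cite{PS}.

\appendix
\section{Construction of the Profile Functions}

We set $y_i=\log f_i$ and $(Hy)_i=y_j+y_k-y_i$. The symmetric matrix $H$ has the eigenvalues $1,-2,-2$. Equation \eqref{profile} becomes
\begin{align}\label{Y}
{\cal Y}(y)_i\equiv e^{(Hy)_i}-y_i'=\mu_i .
\end{align}
Let $C_b$ be the space of bounded continuous triples and $C_b^1$ the space of those whose derivative is also in $C_b$. Then ${\cal Y}$ is a smooth map from $C_b^1$ to $C_b$.

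We first show that $d/dx-wH$ is invertible from $C_b^1$ to $C_b$ for any continuous diagonal matrix $w$ with $0<w_-\le w\le w_+$. We use an indefinite quadratic form, as in the theory of exponential dichotomies~\cite{Coppel}. If $z'-wHz=h$, then
\begin{align}
\tfrac12(z\cdot Hz)'=Hz\cdot wHz+Hz\cdot h\ \ge\ w_-|z|^2-2|z||h| .
\end{align}
We multiply this by $\chi=e^{-w_-|x-x_0|/2}$ and integrate by parts, using $\frac12|z\cdot Hz|\le|z|^2$. The result is $\int\chi|z|^2dx\le16w_-^{-2}\int\chi|h|^2dx$ for every $x_0$. Combined with the equation for $z$, it gives
\begin{align}\label{inv}
\sup|z|+\sup|z'|\le c\,\sup|h|,
\end{align}
where $c$ depends only on $w_\pm$. This estimate is uniform on the segment joining $w$ to the unit matrix. At the unit matrix the operator is invertible, since the eigenvalues of $H$ are real and non-zero. By the method of continuity, it is invertible on the whole segment.

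This shows that the derivative $d{\cal Y}$ is invertible everywhere. It also proves uniqueness. By the mean value theorem, the difference of two bounded solutions of \eqref{Y} satisfies $z'=wHz$ for some $w$ of the above type, and it vanishes by \eqref{inv}.

Next we bound any solution $y\in C_b^1$ in terms of $m$, $c_0$, and $\bar\mu$. The product $P=f_1f_2f_3=w_1w_2w_3$ obeys
\begin{align}
(\log P)'=\sum_i(w_i-\mu_i)\ge3\big(P^{1/3}-\bar\mu\big).
\end{align}
It would grow without bound if it ever exceeded $\bar\mu^3$, so $P\le\bar\mu^3$. From $(f_i^2)'=2P-2\mu_if_i^2$ and \eqref{avg}, we obtain
\begin{align}\label{fint}
f_i(x)^2=2\int_{-\infty}^xe^{-2\int_s^x\mu_i\,dx'}P(s)\,ds,
\end{align}
which gives the upper bound on $f_i$.

For the lower bound, we consider $\Sigma=\sum_ir_if_i$. By \eqref{r},
\begin{align}
\Sigma'=\sum_i(r_if_jf_k-f_i)\le-c_1\Sigma+c_2\Sigma^2,
\end{align}
with positive constants $c_1,c_2$ determined by the bounds on $r_i$. If $\Sigma<c_1/c_2$ at one point, then $\Sigma\to0$, which is impossible for bounded $y$. Hence at every $x$ at least one $f_i$ exceeds a fixed positive constant. The region $s<x-l$ contributes at most $c\,e^{-2ml}$ to \eqref{fint}. For a fixed large $l$ we therefore have $\int_{x-l}^xP\,ds\ge c$ for all $x$. Inserting this back into \eqref{fint} bounds all three $f_i$'s from below.

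Now let $\mu^\lambda$ be a segment between two triples obeying \eqref{avg}, and suppose that \eqref{Y} has a bounded solution at one end. The constants $m$, $c_0$, and $\bar\mu$ can be chosen uniformly on the segment. By the above bounds and \eqref{inv}, the equation $dy/d\lambda=(d{\cal Y})^{-1}\partial_\lambda\mu^\lambda$ in $C_b^1$ has a uniformly bounded right-hand side along its solution. It therefore gives a smooth family of solutions of \eqref{Y} on the whole segment. Starting from $\mu_i=f_i=m$, we obtain the existence of the profile for all masses obeying \eqref{avg}, together with the dependence on $\lambda$ used in section 3.

Finally, suppose that the masses tend to constants at one end. Any sequence of translates of $f_i$ towards that end has a locally uniformly convergent subsequence. The limit solves \eqref{profile} with the constant masses and obeys the same bounds. By uniqueness it equals $\sqrt{\mu_j\mu_k}$, and so $f_i$ converges to this value.

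\end{document}
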